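\documentclass{amsart}
\usepackage{amssymb}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\A{{\mathcal A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[On Milnor fibers and Eisenstein integers]
{On Milnor fibers of arrangements with triple points and cocycles over
the Eisenstein integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Libgober's theorem that a line
arrangement with at most triple points has non-trivial monodromy on the
first cohomology of its Milnor fiber exactly when it is composed of a
reduced pencil. The same argument yields the Papadima--Suciu formula for
the characteristic polynomial of this monodromy.
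\end{abstract}

\maketitle

\section{Introduction}

The incidences between the lines of an arrangement $\A$ in the complex
plane $\PP^2$ determine the cohomology ring of its complement
(cf. \cite{OS}) but not the fundamental group (cf. \cite{Ryb}). An
invariant for which the question is harder to settle comes from the Milnor
fiber. Let $r$ be the number of lines and $Q$ the product of their
equations. The Milnor fiber $M_{\A}$ is the surface $Q=1$ in $\CC^3$, and
by the monodromy we mean the operator on $H^1(M_{\A},\CC)$ induced by
$x\mapsto e^{2\pi i/r}x$. Libgober \cite{Lib} obtained the following
result.

\begin{theorem}\label{invariance}
For line arrangements with only double and triple points, the existence of
an eigenvalue of the monodromy other than $1$ depends only on the
intersection poset.
\end{theorem}

Behind it is a geometric criterion, the main theorem of \cite{Lib}. Call
$\A$ {\it composed of a reduced pencil} if $Q=Q_0Q_1Q_2$, where the three
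curves $Q_i=0$ have the same degree and belong to one pencil. Put
$\omega=e^{2\pi i/3}$.

\begin{theorem}\label{main}
For a line arrangement $\A$ with only double and triple points the
following are equivalent:

1) the monodromy has an eigenvalue other than $1$;

2) $\A$ is composed of a reduced pencil;

3) $\omega$ is an eigenvalue of the monodromy.

\noindent When they hold, the trivial character lies on a component of
dimension at least two of the characteristic variety of $\A$.
\end{theorem}

The proof in \cite{Lib} goes through the Mordell--Weil groups of
\cite{CL} and the Catalan equation over a function field. An elementary
argument for nine lines is in \cite{DIM}. The simplest general proof known
to us comes from the work of Papadima and Suciu \cite{PS}. There, a
vanishing theorem (cf. \cite{Lib82}, \cite{Lib02}) leaves only cube roots
of unity as eigenvalues. The multiplicity of $\omega$ is bounded by the
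cohomology of the Orlik--Solomon algebra modulo $3$, using the modular
inequalities of \cite{CO} and \cite{PS10}. A non-zero class in that
cohomology gives a $3$-net, and a net lies in a pencil (cf. \cite{Yuz}).
The converse is a separate result (cf. \cite[Theorem 3.1]{DP}). Papadima
and Suciu also find the multiplicity of $\omega$ exactly, and for this they
prove a non-realizability theorem for matroids.

We use none of these results. The main step is one short exact sequence
(Theorem \ref{sequence}): the twisted cocycles of $\pi_1(\PP^2-\A)$ with
values in $\ZZ[\omega]$, taken modulo $1-\omega$, are precisely the
colorings of the lines by three colors obeying a local rule. The point is
that {\it every} coloring lifts to a cocycle, by means of three rotations
about the vertices of an equilateral triangle. This gives both directions
of the criterion and the exact multiplicity at once. The Orlik--Solomon
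algebra, spectral sequences, Hodge theory and Noether's theorem do not
appear. The deepest fact needed is Zariski's theorem that the loops in a
generic line generate the fundamental group.

Several ideas are borrowed. Colorings and their relation to nets are from
\cite[Theorem 1.3, Lemma 3.1]{PS}. Reduction modulo a prime is what
underlies the inequalities of \cite{CO}, \cite{PS10}. Pulling back along a
pencil is used in \cite{DP} and \cite{Lib}, and working near a single line
in \cite{Lib02} and \cite{CDO}. The view of cocycles as affine actions is
classical in knot theory (cf. \cite{Bur}, \cite{dR}). What we have not
seen elsewhere is the integral lifting and the resulting exact sequence.

Section \ref{prelim} fixes notation and lists the standard facts used.
Section \ref{cocycles} establishes the exact sequence. In the last section
we exclude the other eigenvalues and deduce the two theorems.

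\section{Preliminaries}\label{prelim}

Throughout, $\A$ has only double and triple points, $U=\PP^2-\A$ and
$G=\pi_1(U)$. A {\it meridian} of a line $L\in\A$ is the positively
oriented boundary of a small disk transversal to $L$ at a smooth point of
$\A$, joined to the base point by a path. The meridians of $L$ form a
conjugacy class of $G$. A Fubini--Study ball centered at $q\in\PP^2$ is
called {\it small} if it is a round ball in the affine chart centered at
$q$ and meets only those lines of $\A$ which contain $q$. We use three
textbook facts (cf. \cite[Ch. 4]{Dim}).

\smallskip
(a) $H_1(U,\ZZ)=\ZZ^r/(1,\dots,1)$, the generators being the classes of
meridians.

(b) (Zariski) If a line $\ell$ meets $\A$ in $r$ distinct points, then
$\pi_1(\ell\cap U)\to G$ is onto. In particular $G$ is generated by $r$
meridians.

(c) If $B$ is a small ball whose center lies on $m\ge1$ lines, then
$\pi_1(B\cap U)$ is generated by meridians $x_1,\dots,x_m$, one for each of
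these lines, whose product $z=x_1\cdots x_m$ is central. (The loop $z$ is a
Hopf circle.) In particular this group is abelian for $m\le2$.
\smallskip

Let $\chi:G\to\CC^*$ be a character. A {\it $\chi$-cocycle} is a function
$c:G\to\CC$ with
\begin{equation}\label{cocycle}
c(gh)=c(g)+\chi(g)c(h).
\end{equation}
Equivalently, $g\cdot w=\chi(g)w+c(g)$ is an action of $G$ on $\CC$. This
action has a fixed point exactly when $c$ is a multiple of $\chi-1$, and
$H^1(U,\chi)$ is the space of cocycles modulo these multiples. The
{\it characteristic variety} of $\A$ is the closed subvariety of
${\rm Hom}(G,\CC^*)$ on which $H^1(U,\chi)\ne0$. (Defining it by homology
replaces $\chi$ by $\chi^{-1}$, which affects nothing below.)

The monodromy has order dividing $r$. For $\lambda^r=1$ let $e_\lambda$ be
the multiplicity of $\lambda$ as its eigenvalue. Since the monodromy is
real, $e_\lambda=e_{\bar\lambda}$. By (a) there is a character
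$\chi_\lambda$ taking every meridian to $\lambda$. The projection
$M_{\A}\to U$ is a cyclic cover of degree $r$, and the direct image of the
constant sheaf is the sum of the local systems given by the
$\chi_\lambda$. Therefore $e_\lambda=\dim H^1(U,\chi_\lambda)$
(cf. \cite{CS}), that is,
\begin{equation}\label{mult}
e_1=r-1,\qquad
e_\lambda=\dim_{\CC}\{\chi_\lambda\text{-cocycles}\}-1
\quad\text{for }\lambda\ne1 .
\end{equation}

\begin{dfn}
A {\it coloring} of $\A$ is a function $\tau:\A\to\FF_3$ such that the two
lines through a double point have the same color, and the colors of the
three lines through a triple point add up to zero. The colorings form a
vector space $V$ over $\FF_3$ containing the constants. We put
$\beta=\dim V-1$.
\end{dfn}

The condition at a triple point says that the three colors are all equal
or all different. The number $\beta$, denoted $\beta_3(\A)$ in \cite{PS},
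depends only on the intersection poset.

\section{The equation $Q_0+Q_1+Q_2=0$ and cocycles over $\ZZ[\omega]$}
\label{cocycles}

We first identify non-constant colorings with pencils. The statement is
known in the language of nets (cf. \cite[Lemma 3.1]{Yuz} and
\cite[Section 2]{KNP}).

\begin{prop}\label{pencil}
Let $\tau:\A\to\FF_3$ be a non-constant function and let $Q_i$ be the
product of the equations of the lines of color $i$. Then $\tau$ is a
coloring if and only if the $Q_i$ have the same degree and, after
multiplication by non-zero constants, satisfy
\begin{equation}\label{relation}
Q_0+Q_1+Q_2=0 .
\end{equation}
Hence $\A$ is composed of a reduced pencil if and only if $\beta>0$, and
in this case $3$ divides $r$.
\end{prop}

\begin{proof}
Suppose (\ref{relation}) holds. A point lying on lines of two colors then
lies on a line of the third color, so it is a triple point with three
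different colors. Thus $\tau$ is a coloring.

Conversely, let $\tau$ be a coloring. Two lines of different colors meet
at a triple point whose third line has the remaining color. So all colors
occur, and on a line $L$ of color $2$ the forms $Q_0$ and $Q_1$ have the
same zeros, all simple. Hence $\deg Q_0=\deg Q_1$, and $Q_0=t_LQ_1$ on $L$
for a constant $t_L\neq 0$. By symmetry $Q_2$ has this degree too. Two
lines $L,L'$ of color $2$ meet at a point where $Q_1\ne0$, so $t_L=t_{L'}$.
Call the common value $t$. The non-zero form $Q_0-tQ_1$ vanishes on all
lines of color $2$, and is therefore a constant multiple of $Q_2$.

The last assertion follows because three distinct members of a pencil
have equations satisfying (\ref{relation}).
\end{proof}

Let $S$ be the line $u_0+u_1+u_2=0$ in $\PP^2$ with the three points
$u_i=0$ removed. Then
$\pi_1(S)=\langle y_0,y_1,y_2\mid y_0y_1y_2=1\rangle$, where $y_i$ is a
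positive loop around the point $u_i=0$. By (\ref{relation}), a
non-constant coloring defines a map
\begin{equation}\label{map}
f=[Q_0:Q_1:Q_2]:U\longrightarrow S .
\end{equation}
For $j\neq i$ the function $Q_i/Q_j$ has a simple zero along each line of
color $i$. So $f_*$ takes the meridians of such a line to conjugates of
$y_i$.

Let $R=\ZZ[\omega]$. This is a principal ideal domain, and
$R/(1-\omega)=\FF_3$.

\begin{theorem}\label{sequence}
Assume that $3$ divides $r$, and let $Z$ be the $R$-module of
$\chi_\omega$-cocycles with values in $R$. Reducing the values on
meridians modulo $1-\omega$ gives an exact sequence
\[
0\longrightarrow Z\xrightarrow{\ 1-\omega\ }Z\longrightarrow V
\longrightarrow0 .
\]
Consequently $e_\omega=\beta$.
\end{theorem}

\begin{proof}
By (\ref{cocycle}), the reduction of $c\in Z$ is a homomorphism
$\bar c:G\to\FF_3$. It takes a single value $\tau_c(L)$ on all meridians of
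a line $L$.

{\it The function $\tau_c$ is a coloring.} We use the notation of (c). At
a double point, $c(x_1x_2)=c(x_2x_1)$ reads
$(1-\omega)c(x_1)=(1-\omega)c(x_2)$, so $c(x_1)=c(x_2)$. At a triple point
$\chi_\omega(z)=1$, and $c(zx_1)=c(x_1z)$ reads $c(z)=\omega c(z)$. So
$c(z)=0$, and $\bar c(x_1)+\bar c(x_2)+\bar c(x_3)=0$.

{\it The kernel of $c\mapsto\tau_c$ is $(1-\omega)Z$.} Meridians generate
$G$, so $\tau_c=0$ means that all values of $c$ are divisible by
$1-\omega$, that is, $c/(1-\omega)\in Z$.

{\it Every coloring $\tau$ is of the form $\tau_c$.} The constant colorings
come from the multiples of $(\chi_\omega-1)/(\omega-1)\in Z$. Let $\tau$
be non-constant and let $f$ be the map (\ref{map}). The rotations
\[
y_0\cdot w=\omega w,\qquad y_1\cdot w=\omega w+1,\qquad
y_2\cdot w=\omega w-\omega^2
\]
define an action of $\pi_1(S)$ on $\CC$, because
$y_0y_1y_2\cdot w=\omega\bigl(\omega(\omega w-\omega^2)+1\bigr)=w$.
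Composing with $f_*$ we get an action of $G$ with linear part
$\chi_\omega$ and constant terms in $R$, that is, an element $c\in Z$.
Modulo $1-\omega$ the rotation $y_i$, and hence each of its conjugates,
becomes the translation $w\mapsto w+i$. Thus $\tau_c=\tau$.

Finally, a cocycle is given by its values on $r$ generators of $G$,
subject to the homogeneous linear equations imposed by the relations. These
equations have coefficients in $R$. So $Z\subset R^r$ is free, and its rank
is the dimension of the space of complex solutions, which is $e_\omega+1$
by (\ref{mult}). Hence $e_\omega+1=\dim_{\FF_3}Z/(1-\omega)Z=\beta+1$.
\end{proof}

\section{On the monodromy and its combinatorial invariance}

It remains to exclude the other eigenvalues. The next statement is a known
special case of the results of \cite{Lib02} and \cite{CDO}. We prove it by
gluing fixed points.

\begin{prop}\label{vanishing}
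If $\lambda^r=1$ and $\lambda^3\ne1$, then $e_\lambda=0$.
\end{prop}

\begin{proof}
We must show that the action of $G$ given by any $\chi_\lambda$-cocycle
has a fixed point. Consider the covering space of $U$ defined by this
action, with fiber the discrete set $\CC$. Its sections over a connected
submanifold $W\subset U$ correspond to the points of $\CC$ fixed by
$\pi_1(W)$.

Let $B$ be a small ball centered at a point of $\A$. By (c), the group
$\pi_1(B\cap U)$ has a central element on which $\chi_\lambda\ne1$, namely
$x_1$ if $m\le2$ and $z$ if $m=3$. This element fixes exactly one point of
$\CC$, and since it is central the whole local group fixes that point. So
there is exactly one section over $B\cap U$.

Fix $L\in\A$. For each $q\in L$ choose an open ball $B_q$ centered at $q$
such that the concentric ball $3B_q$ of triple radius is small. If $B_q$
meets $B_{q'}$ and its radius is not larger, then both balls lie in
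$3B_{q'}$. By uniqueness, their sections are restrictions of the section
over $3B_{q'}\cap U$, so they agree on the overlap. We obtain a section
over $N\cap U$, where $N=\bigcup_q B_q$.

The neighborhood $N$ contains all lines sufficiently close to $L$, and
among them a line $\ell$ as in (b). Thus $\pi_1(\ell\cap U)$ has a fixed
point, and by (b) so does $G$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{invariance} and \ref{main}]
The characteristic polynomial of the monodromy is
\begin{equation}\label{charpoly}
(t-1)^{r-1}(t^2+t+1)^{\beta}.
\end{equation}
If $3$ divides $r$, this follows from (\ref{mult}), Proposition
\ref{vanishing} and Theorem \ref{sequence}. Otherwise $1$ is the only
eigenvalue by Proposition \ref{vanishing}, while $\beta=0$ by Proposition
\ref{pencil}. Since $\beta$ depends only on the intersection poset,
Theorem \ref{invariance} follows. By (\ref{charpoly}) and Proposition
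\ref{pencil}, each of the three conditions of Theorem \ref{main} is
equivalent to $\beta>0$.

Assume now that $\beta>0$, and take a non-constant coloring with its map
$f$. We claim that $f_*:G\to\pi_1(S)$ is onto. At a point where lines of
colors $0$ and $1$ meet, the dehomogenized forms $u=Q_0$ and $v=Q_1$ are
local coordinates, and $f=[u:v:-u-v]$. So for small $\varepsilon>0$ the
formula
\[
[1:t:-1-t]\longmapsto (u,v)=\frac{\varepsilon}{1+|t|}\,(1,t)
\]
defines a continuous section of $f$, which proves the claim.

The group $\pi_1(S)$ is free of rank two. Hence the characters
$\psi\circ f_*$, with $\psi\in{\rm Hom}(\pi_1(S),\CC^*)$, form a
two-dimensional subtorus $T$ of ${\rm Hom}(G,\CC^*)$. For each $\psi$ the
space of $\psi$-cocycles on $\pi_1(S)$ has dimension two, so one of them is
not a multiple of $\psi-1$. As $f_*$ is onto, its pullback is not a
multiple of $\psi\circ f_*-1$. Thus $T$ lies in the characteristic variety.
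An irreducible component containing $T$ has dimension at least two and
contains the trivial character, as well as $\chi_\omega$.
\end{proof}

\begin{remark}
The nine lines $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$ have no double points. They
can be labeled by the points of $\FF_3^2$ so that the twelve triple points
correspond to the twelve affine lines. The colorings are then the affine
functions on $\FF_3^2$. Hence $\beta=2$, the value obtained in \cite{Lib}
from the superabundance of cubics through the triple points.
\end{remark}

\begin{remark}
Formula (\ref{charpoly}) is due to Papadima and Suciu
\cite[Theorem 1.2]{PS}. They derive it from the bound $\beta\le2$, which is
neither used nor reproved here. The relation between $e_\omega$ and the
number of pencils, asked for at the end of \cite{Lib}, also follows from
the argument above. There are $3^{\beta+1}-3$ non-constant colorings, and
the six permutations of the colors act freely on them. So $\A$ splits into
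three members of a pencil in exactly $(3^\beta-1)/2$ ways
(cf. \cite[Theorem 1.6]{PS}).
\end{remark}

\end{document}
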